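\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Temperature patches for the critical Boussinesq system]{Global regularity and infinite Prandtl number limit of 2D Boussinesq temperature patches: critical dissipation and arbitrary order}
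\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Boussinesq system without thermal diffusion and with velocity dissipation $\Lambda^{2\alpha}$, $\frac12\le\alpha<1$. Our main concern is the critical exponent $\alpha=\frac12$, at which the velocity of a temperature patch is not Lipschitz. We prove global existence and uniqueness for bounded integrable temperatures. We then show that the $C^{k,\gamma}$ regularity of a patch boundary persists for all time, without loss of exponent, for every $k\ge1$ and every $0<\gamma\le1$. Nonconstant profiles and all the endpoints $W^{k+1,\infty}$ are included. The bounds do not depend on the Prandtl number $\mathrm{Pr}\ge1$. As $\mathrm{Pr}\to\infty$ the flows converge at an algebraic rate to that of the fractional Stokes-transport system, which inherits the same boundary regularity. This answers a question of Khor and Xu on the critical equation, and extends to $\alpha=\frac12$ and to all $k$ the persistence results of Lazar, Xue and Yang for $\alpha>\frac12$ and $k\le2$.
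\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
This paper is concerned with the system
\begin{equation}\tag{B$_\alpha$}\label{B}
\left\{\begin{aligned}
&\p_t\theta+u\cdot\nabla\theta=0,\qquad (t,x)\in\R_+\times\R^2,\\
&\varepsilon(\p_tu+u\cdot\nabla u)+\Lambda^{2\alpha}u+\nabla\Pi=\theta e_2,\qquad \div u=0,\\
&(u,\theta)|_{t=0}=(u_0,\theta_0),
\end{aligned}\right.
\end{equation}
for a velocity $u$, a pressure $\Pi$ and a temperature $\theta$. Here $\Lambda=(-\Delta)^{1/2}$, and $\varepsilon=1/\mathrm{Pr}\in(0,1]$ is the inverse Prandtl number. A \emph{temperature patch} is a solution with
\begin{equation}\label{patch}
\theta_0=\bar\theta_0\one_{D_0},
\end{equation}
where $D_0$ is the interior of a simple closed curve. One asks whether the transported domain keeps the smoothness of $D_0$.

Let $\PP$ be the Leray projector and let $G_\alpha$ be the kernel of $f\mapsto\Lambda^{-2\alpha}\PP(fe_2)$. For $\frac12\le\alpha<1$ this kernel is divergence-free, smooth off the origin, and homogeneous of degree $2\alpha-2$. The most singular part of the velocity is $G_\alpha*\theta$. If $\alpha>\frac12$ it is Lipschitz for every $\theta\in L^1\cap L^\infty$, and the existing theory of temperature patches starts from this fact. At the critical exponent,
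\begin{equation}\label{Ghalf}
G_{1/2}(x)=\frac1{2\pi}\Big(\frac{e_2}{|x|}-\nabla\frac{x_2}{|x|}\Big)=\frac{x_2\,x}{2\pi|x|^3},
\end{equation}
and the Lipschitz bound is false even for a disc (Remark~\ref{rem:notLip}). Our aim is to solve the patch problem in this case. The proof applies without change to $\frac12\le\alpha<1$, and we give it in that range.

\subsection{Global well-posedness and uniform bounds}
For $\alpha=1$, global regularity is due to Chae~\cite{Chae} and to Hou and Li~\cite{HL}. For $\frac12<\alpha<1$, temperatures in $L^1\cap L^\infty$ were treated by Khor and Xu~\cite{KX}, and estimates uniform in $\varepsilon$ were obtained by Lazar, Xue and Yang~\cite{LXY1,LXY2}. For $\alpha=\frac12$, Hmidi, Keraani and Rousset~\cite{HKR} proved global well-posedness when $\theta_0\in L^2\cap B^0_{\infty,1}$. Such temperatures are continuous, so patches are excluded. Our first result allows discontinuous temperatures.

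\begin{theorem}\label{thm:wp}
Let $\frac12\le\alpha<1$, $0<\varepsilon\le1$ and $2<p<\infty$. Let $\theta_0\in L^1\cap L^\infty$, and let $u_0\in L^2\cap W^{1,p}$ be divergence-free. Then \eqref{B} has exactly one global distributional solution with
\begin{equation}\label{class}
\theta\in L^\infty_T(L^1\cap L^\infty),\qquad u\in L^\infty_T(L^2\cap W^{1,p})\qquad\text{for all }T>0.
\end{equation}
The velocity has a unique flow $X_t$ of measure-preserving homeomorphisms, and $\theta(t)=\theta_0\circ X_t^{-1}$. For $0<s<1-\frac2p$,
\begin{equation}\label{unif}
\|u\|_{L^\infty_T(L^\infty)}+\|\nabla u\|_{L^\infty_T(L^p)}+\|\nabla(u-G_\alpha*\theta)\|_{L^1_T(C^s)}\le C,
\end{equation}
where $C$ depends only on $\alpha,p,s,T$ and on bounds for $\|u_0\|_{W^{1,p}}$ and $\|\theta_0\|_{L^1\cap L^\infty}$.
\end{theorem}

\subsection{Regularity of the patch boundary}
The model for this question is the theorem of Chemin~\cite{Chem} on Euler vortex patches, reproved by Bertozzi and Constantin~\cite{BC}. For \eqref{B} with $\alpha=1$, persistence was shown in $C^{1,\gamma}$ by Danchin and Zhang~\cite{DZ}, in $W^{2,\infty}$ and $C^{2,\gamma}$ by Gancedo and Garc\'ia-Ju\'arez~\cite{GG}, and in all $C^{k,\gamma}$, $\gamma<1$, by Chae, Miao and Xue~\cite{CMX}. See~\cite{MY} for recent work in three dimensions.

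For $\frac12<\alpha<1$, Khor and Xu~\cite{KX} propagated $C^{1,\gamma}$ regularity with $\gamma\le2\alpha-1$. Lazar, Xue and Yang reached every $k$ under the same restriction on $\gamma$ in~\cite{LXY1}. In~\cite{LXY2} they reached every $\gamma\in(0,1]$ for $k=1,2$ and $\frac12<\alpha\le1$, and announced a sequel on $k\ge3$ in that subcritical range.

Khor and Xu asked whether the critical equation has unique patch solutions, and which boundary regularity they preserve. The question is restated in \cite[Section~1]{LXY1}, also for the critical Stokes-transport system. It is observed there that $\nabla G_{1/2}$ is odd, so that the cancellation behind \cite{Chem,BC} is missing. For the same reason $G_{1/2}$ is outside the class of kernels treated in~\cite{CMOV}. To our knowledge the question has remained open.

If $z:\mathbb S^1=\R/\mathbb Z\to\p D$ is a constant-speed parametrization of a simple closed curve, put
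\[
\|\p D\|_{k,\gamma}:=\|z'\|_{C^{k-1,\gamma}(\mathbb S^1)}+\sup_{\xi\ne\xi'}\frac{\operatorname{dist}(\xi,\xi')}{|z(\xi)-z(\xi')|}.
\]
We write $\p D\in C^{k,\gamma}$ when this is finite; $C^{k,1}$ is the class $W^{k+1,\infty}$. The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $\frac12\le\alpha<1$, let $k\ge1$ be an integer, and let $0<\gamma\le1$. Let $u_0$ be as in Theorem~\ref{thm:wp}, and let $\theta_0$ be given by \eqref{patch}. Assume that
\[
\p D_0\in C^{k,\gamma},\qquad \bar\theta_0\in C^\sigma(\overline{D_0}),\qquad u_0\in C^\sigma(\R^2)
\]
for some noninteger $\sigma>k+\gamma-1$. Then $\theta(t)=(\bar\theta_0\circ X_t^{-1})\one_{D(t)}$ with $D(t)=X_t(D_0)$, and for every $T>0$,
\begin{equation}\label{mainbound}
\sup_{0<\varepsilon\le1}\ \sup_{0\le t\le T}\|\p D(t)\|_{k,\gamma}<\infty.
\end{equation}
The bound depends on $u_0$ only through an upper bound for its norm in $W^{1,p}\cap C^\sigma$.
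\end{theorem}

For $k=1$ and $\gamma<1$, the condition $u_0\in C^\sigma$ holds for some admissible $\sigma$ as soon as $p>\frac2{1-\gamma}$. This is the value at $\alpha=\frac12$ of the threshold in~\cite{LXY2}. For $k=\gamma=1$, the theorem says that bounded curvature persists. That statement is false for Euler patches, by Kiselev and Luo~\cite{KL}, although their velocity is the more regular one.

\begin{remark}\label{rem:notLip}
Let $\alpha=\frac12$ and $\bar\theta_0=1$. With $n$ the outer normal,
\[
\curl(G_{1/2}*\one_{D})(x)=-\frac1{2\pi}\int_{\p D}\frac{n_1(y)}{|x-y|}\,\dd\mathcal H^1(y).
\]
This diverges logarithmically at every boundary point where $n_1\ne0$. In view of \eqref{unif}, $\nabla u(t)\notin L^\infty$ for almost every $t$. Patches with non-Lipschitz velocity have been studied for slightly supercritical Euler equations by Elgindi~\cite{Elg} and by Tan, Xue and Xue~\cite{TXX}. Their results allow an arbitrarily small loss in the H\"older exponent. No loss occurs in \eqref{mainbound}.
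\end{remark}

\subsection{The limit of infinite Prandtl number}
Setting $\varepsilon=0$ gives the fractional Stokes-transport system
\begin{equation}\tag{ST$_\alpha$}\label{ST}
\p_t\theta+u\cdot\nabla\theta=0,\qquad u=G_\alpha*\theta,\qquad\theta|_{t=0}=\theta_0.
\end{equation}
Its Cauchy problem was studied by Cobb~\cite{Cobb}, whose global result at $\alpha=\frac12$ concerns $\theta_0\in\dot B^0_{2,1}\cap\dot B^0_{\infty,1}$. Patches for $\alpha=1$ were studied by Grayer~II~\cite{Gray}. For $\alpha>\frac12$ the limit $\varepsilon\to0$ was justified by compactness in \cite{LXY1,LXY2}.

\begin{theorem}\label{thm:limit}
Let $\frac12\le\alpha<1$ and $\theta_0\in L^1\cap L^\infty$. Then \eqref{ST} has a unique global weak solution $(u,\theta)$ with $\theta\in L^\infty_T(L^1\cap L^\infty)$ for all $T$. Let $X$ be its flow. Let $u_0^\varepsilon\in L^2\cap W^{1,p}$ be divergence-free and bounded in $W^{1,p}$, where $2<p<\infty$. Let $(u^\varepsilon,\theta^\varepsilon)$ solve \eqref{B} with data $(u^\varepsilon_0,\theta_0)$, and let $X^\varepsilon$ be its flow.
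\begin{enumerate}
\item For every $T>0$ there are $c,C>0$ such that
\[
\|X^\varepsilon-X\|_{L^\infty_T(L^\infty)}+\|u^\varepsilon-u\|_{L^1_T(L^\infty)}\le C\varepsilon^c.
\]
Moreover $\theta^\varepsilon\to\theta$ in $C([0,T];L^r)$ for $1\le r<\infty$.
\item If $\theta_0$ is as in Theorem~\ref{thm:main}, then $D(t)=X_t(D_0)$ satisfies $\sup_{t\le T}\|\p D(t)\|_{k,\gamma}<\infty$. If also $u_0^\varepsilon$ is bounded in $C^\sigma$, then $\p D^\varepsilon(t)\to\p D(t)$ in $C^{k,\gamma'}$ for every $t$ and every $\gamma'<\gamma$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} places these statements next to the closest earlier ones. We do not treat $\alpha=1$. Our hypotheses on the data are chosen for $\alpha=\frac12$, and in the subcritical cases already covered by~\cite{LXY2} they are stronger than the hypotheses made there.

\begin{table}[ht]
\caption{Boundary regularity on $\R^2$, uniformly in $\mathrm{Pr}$.}\label{tab}
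\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
\hline
&\cite{LXY1}&\cite{LXY2}&This paper\\\hline
Dissipation&$\frac12<\alpha<1$&$\frac12<\alpha\le1$&$\frac12\le\alpha<1$\\
Order&$k\ge1$&$k=1,2$&$k\ge1$\\
Exponent&$0<\gamma\le2\alpha-1$&$0<\gamma\le1$&$0<\gamma\le1$\\
Velocity&Lipschitz&Lipschitz&log-Lipschitz at $\alpha=\frac12$\\
Limit $\mathrm{Pr}\to\infty$&on $\mathbb T^2$ only&without rate&algebraic rate\\\hline
\end{tabular}
\end{table}

\subsection{Ideas of the proof and organization}
Write $u=v+w$ with $w=G_\alpha*\theta$. The curl of $v$ is the good unknown $\Gamma$ of~\cite{HKR}. It solves a dissipative equation forced by a commutator, and the boundedness of $\theta$ is enough to make $v$ Lipschitz. Uniqueness then follows from a version of Yudovich's argument~\cite{Yud}. The boundary estimates rest on three observations about $w$.

First, the unbounded part of $\nabla w$ is a shear along the boundary. The tangential derivative of $w$ obeys a logarithmic bound; a bound of this kind also plays a role in~\cite{Elg}. Since $\nabla w$ is trace-free, the normal component of every derivative of $w$ obeys the same bound, and only these components rotate the tangent. This closes an estimate for the H\"older seminorm of the unit tangent. We use the commutator formula of~\cite{BC}, applied at each time to a Whitney extension of the unit tangent. For related uses of Whitney's theorem in patch problems see \cite{BGLV,KRYZ}.

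Second, a shear is nilpotent, so it is small in a norm that gives little weight to the tangential direction. In such a norm, the loss of regularity caused by a log-Lipschitz field (see \cite[Chapter~3]{BCD}) becomes arbitrarily small. We can then propagate Chemin's striated derivatives of all orders but the highest in $C^s$, for every $s<1$.

Third, at the highest order we follow only the normal component, and only on the boundary. By \eqref{Ghalf}, $G_{1/2}(x)$ is parallel to $x$. The operator acting on this component therefore behaves like a double layer potential, and is bounded on $L^\infty$ as well as on H\"older spaces. For Euler patches the corresponding operator is a Hilbert transform~\cite{KL}.

Section~\ref{sec:tools} contains the linear estimates, and Section~\ref{sec:wp} the proof of Theorem~\ref{thm:wp}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:C1} for $k=1$, $\gamma<1$, and in Section~\ref{sec:high} in the other cases. Section~\ref{sec:limit} treats the limit. The two appendices describe the regularization and its removal.

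\smallskip
\textbf{Notation.}
We set $\zeta^\perp=(\zeta_2,-\zeta_1)$, $\nabla^\perp=(\p_2,-\p_1)$, $\p_W=W\cdot\nabla$, $\DD=\p_t+u\cdot\nabla$, and
\[
\lambda(r)=\log(e+1/r),\qquad \|f\|_*=\|f\|_{L^1}+\|f\|_{L^\infty}.
\]
The matrix $\nabla u$ is the Jacobian, so that $\p_Wu=(\nabla u)W$. For a $2\times2$ matrix $A$,
\begin{equation}\label{tracefree}
\operatorname{tr}A=0\quad\Longrightarrow\quad A^T\zeta^\perp=-(A\zeta)^\perp.
\end{equation}
The $\Delta_j$, $j\ge-1$, are the Littlewood-Paley blocks of~\cite{BCD}, and $h_j$ are their kernels. We write $C^s=B^s_{\infty,\infty}$ when $s$ is negative or not an integer, and $[f]_s$ for the H\"older seminorm. The statement $f\in L^r_T(C^{s-})$ means that $f\in L^r(0,T;C^{s'})$ for every $s'<s$. An operator maps $C^{s-}$ to $C^{r-}$ if each norm of the second family is controlled by some norm of the first.

\section{Tools}\label{sec:tools}

\subsection{Multipliers and the Stokes kernel}
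A Fourier multiplier $T$ has \emph{order} $d>-2$ if, for every $l\ge0$, the derivatives of order $l$ of its symbol are $O(|\xi|^{d-l})$ on $\R^2\setminus\{0\}$. The kernel $K_j$ of $T\Delta_j$ then satisfies, for all $l$ and $N$,
\begin{equation}\label{Kj}
|\nabla^lK_j(x)|\le C2^{j(2+d+l)}\langle2^jx\rangle^{-N}\quad(j\ge0),\qquad
|\nabla^lK_{-1}(x)|\le C\langle x\rangle^{-2-d-l}.
\end{equation}
If $-1<d\le0$, then $K_{-1}\in L^2\cap L^\infty$ and $T(1-\Delta_{-1})$ is a Calder\'on-Zygmund operator. Hence
\begin{equation}\label{CZ}
\|Tf\|_{L^q}\le Cq\|f\|_*,\qquad 2\le q<\infty.
\end{equation}

Let $\rho_\delta$, $0<\delta\le1$, be a standard mollifier supported in $B_\delta$, and set
\[
G=\rho_\delta*G_\alpha,\qquad \KK f=G*f,\qquad \RR f=\curl\KK f=\p_1\Lambda^{-2\alpha}\rho_\delta*f.
\]
Uniformly in $\delta$, the multipliers $\KK$ and $\RR$ have orders $-2\alpha$ and $1-2\alpha$, and
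\begin{equation}\label{Gbound}
\div G=0,\qquad|\nabla^lG(x)|\le C_l(|x|+\delta)^{2\alpha-2-l}\le C_l|x|^{-l}(1+|x|^{-1}).
\end{equation}
No constant in this section depends on $\delta$. Define
\[
A_\ell[f](x)=\int_{|x-y|\ge2\ell}\nabla G(x-y)f(y)\,\dd y,\qquad
\LL_fY(x)=\int\nabla G(x-y)\big(Y(x)-Y(y)\big)f(y)\,\dd y.
\]
The matrix $A_\ell[f]$ is trace-free. The next lemma is the commutator estimate of~\cite{BC}, with the leading term kept explicit.

\begin{lemma}\label{lem:incr}
Let $f\in L^1\cap L^\infty$, $0<s<1$ and $\ell=|x-x'|>0$. Then $|A_\ell[f]|\le C\|f\|_*\lambda(\ell)$ and $\|\LL_fY\|_{L^\infty}\le C\|f\|_*[Y]_s$, and
\begin{align}
|\KK f(x)-\KK f(x')-A_\ell[f](x)(x-x')|&\le C\|f\|_*\,\ell,\label{incr1}\\
|\LL_fY(x)-\LL_fY(x')-A_\ell[f](x)(Y(x)-Y(x'))|&\le C\|f\|_*[Y]_s\,\ell^s.\label{incr2}
\end{align}
The constants are locally uniform in $s$. In particular $\LL_f$ maps $C^s$ to $C^{s-}$. If $Z$ is a bounded, compactly supported, divergence-free field, then
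\begin{equation}\label{divfree}
\|\KK\div(\phi Z)\|_{C^{s'}}\le C\|Z\|_*[\phi]_s,\qquad 0<s'<s.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{Gbound} and $\int|x-y|^{-1}|f(y)|\,\dd y\le C\|f\|_*$. The first two bounds are immediate. In \eqref{incr1} and \eqref{incr2}, estimate the two integrands separately on $\{|x-y|<2\ell\}$. This gives $C\|f\|_*\ell$ and $C\|f\|_*[Y]_s\ell^s$ respectively.

On $\{r:=|x-y|\ge2\ell\}$, Taylor's formula bounds the integrand of \eqref{incr1} by $C\ell^2(r^{-3}+r^{-2})|f(y)|$. The integrand of \eqref{incr2} equals
\[
\big(\nabla G(x-y)-\nabla G(x'-y)\big)\big(Y(x')-Y(y)\big)f(y),
\]
and is bounded by $C[Y]_s\,\ell\,(r^{s-3}+r^{s-2})|f(y)|$. Integration gives both estimates. Finally $\KK\div Z=0$, so $\KK\div(\phi Z)=-\sum_i\LL_{Z_i}(\phi e_i)$, which gives \eqref{divfree}.
\end{proof}

The special form \eqref{Ghalf} is used only in the following lemma.

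\begin{lemma}\label{lem:layer}
Let $0\le\beta<\nu<1$. Let $z\in C^{1,\nu}(\mathbb S^1;\R^2)$ satisfy $|z(\xi)-z(\xi-r)|\ge c|r|$ for $|r|\le\frac12$. Then
\[
\mathcal Bg(\xi)=\int_{\mathbb S^1}z'(\xi)^\perp\cdot G\big(z(\xi)-z(\xi')\big)\,g(\xi')\,\dd\xi'
\]
is bounded on $C^\beta(\mathbb S^1)$, where $C^0$ is read as $L^\infty$. Its norm depends only on $\alpha,\beta,\nu,c$ and $\|z'\|_{C^\nu}$.
\end{lemma}

\begin{proof}
Put $E(x)=x^\perp\cdot G(x)$. We claim that
\begin{equation}\label{Ebound}
|x|^{-1}|E(x)|+|\nabla E(x)|\le\Xi(|x|),\qquad
\Xi(r):=\begin{cases}Cr^{2\alpha-2},&\alpha>\frac12,\\ C\delta(r+\delta)^{-2},&\alpha=\frac12.\end{cases}
\end{equation}
For $\alpha>\frac12$ this follows from \eqref{Gbound}. For $\alpha=\frac12$ we have $(x-y)^\perp\cdot G_{1/2}(x-y)=0$, so $E(x)=\int\rho_\delta(y)\,y^\perp\cdot G_{1/2}(x-y)\,\dd y$. Thus $|\nabla^lE(x)|\le C\delta(|x|+\delta)^{-1-l}$, and \eqref{Ebound} follows because $E(0)=0$. In both cases $\Xi$ is decreasing, and its integral over a bounded interval is bounded independently of $\delta$.

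Write $z(\xi)-z(\xi-r)=r\zeta$, where $\zeta=\int_0^1z'(\xi-tr)\,\dd t$. Then $\mathcal Bg(\xi)=\int_{|r|\le1/2}\kappa(\xi,r)g(\xi-r)\,\dd r$ with
\[
\kappa(\xi,r)=(z'(\xi)-\zeta)^\perp\cdot G(r\zeta)+r^{-1}E(r\zeta).
\]
We have $|\zeta|\ge c$ and $|z'-\zeta|\le C|r|^\nu$. When $\xi$ is shifted by a small $h$, $\zeta$ changes by at most $C|h|^\nu\le c/2$, and $z'-\zeta$ changes by at most $C\min(|h|,|r|)^\nu$. By \eqref{Gbound} and \eqref{Ebound},
\[
|\kappa(\xi,r)|+|h|^{-\beta}|\kappa(\xi+h,r)-\kappa(\xi,r)|\le C|r|^{\nu-\beta-1}+C\,\Xi(c|r|/2).
\]
The right side is integrable in $r$, which proves the lemma.
\end{proof}

\subsection{Commutator estimates}
Let $u$ be bounded and divergence-free. The commutator $[u\cdot\nabla,T\Delta_j]$ has the kernel
\begin{equation}\label{commker}
\nabla K_j(x-y)\cdot\big(u(x)-u(y)\big).
\end{equation}
For $j\ge0$ this kernel has integral zero in $x$ and in $y$. Set $[g]_{s,q}=\sup_h|h|^{-s}\|g(\cdot+h)-g\|_{L^q}$.

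\begin{lemma}\label{lem:comm}
Let $T$ have order $d\in(-1,0]$. Let $0<s<1$, $2<p<\infty$, and $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1$ with $p_i\in[1,\infty]$. Then
\begin{align*}
\big|\big\langle[u\cdot\nabla,T(1-\Delta_{-1})]f,g\big\rangle\big|&\le C\|\nabla u\|_{L^{p_1}}\|f\|_{L^{p_2}}[g]_{s,p_3},\\
\|[u\cdot\nabla,T\Delta_{-1}]f\|_{L^p}&\le C\|\nabla u\|_{L^p}\|f\|_{L^1}.
\end{align*}
\end{lemma}

\begin{proof}
By the cancellation in $x$, the block $j\ge0$ contributes
\[
\iint\nabla K_j(h)\cdot\big(u(y+h)-u(y)\big)\,f(y)\,\big(g(y+h)-g(y)\big)\,\dd y\,\dd h.
\]
Apply H\"older's inequality in $y$, use $\int|h|^{1+s}|\nabla K_j(h)|\,\dd h\le C2^{-js}$, and sum over $j$. For the second bound, use Morrey's inequality $|u(x)-u(y)|\le C|x-y|^{1-2/p}\|\nabla u\|_{L^p}$ and the fact that $|x|^{1-2/p}\nabla K_{-1}\in L^p$.
\end{proof}

Now let $W$ be smooth, compactly supported and divergence-free. Put $Y_0=x$ and $Y_a=\p_W^ax$, so that $Y_1=W$. For an operator $S$ with kernel $k(x,y)$, let $S^{(a)}$ be the operator with kernel $\mathcal W^ak$, where
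\[
\mathcal W=W(x)\cdot\nabla_x+W(y)\cdot\nabla_y.
\]
For multipliers and their commutators with $u\cdot\nabla$, this definition is applied to each dyadic block. Integration by parts gives
\begin{equation}\label{Leibniz}
\p_W^a(Sf)=\sum_{b=0}^a\binom ab S^{(a-b)}\p_W^bf.
\end{equation}
By the chain rule, $\mathcal W^a[K(x-y)]$ is a linear combination of the kernels
\begin{equation}\label{Faa}
\nabla^lK(x-y)\big[Y_{a_1}(x)-Y_{a_1}(y),\dots,Y_{a_l}(x)-Y_{a_l}(y)\big],\qquad a_i\ge1,
\end{equation}
with $a_1+\dots+a_l=a$. For $a\ge1$, the only term containing $Y_a$ is the one with $l=1$, and its coefficient is $1$.

\begin{lemma}\label{lem:iter}
Let $a\ge0$, and let $T$ have order $d$. The following hold with constants that depend on $W$ only through the $C^{1-}$ norms of $Y_1,\dots,Y_a$.
\begin{enumerate}
\item If $-1<d\le0$, then $T^{(a)}$ maps $L^1\cap L^\infty$ to $C^{0-}$. For each $\eta>0$ there is $\nu<1$ such that
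\[
\big\|[u\cdot\nabla,T]^{(a)}f\big\|_{C^{-\eta}}\le C\|f\|_*\sum_{b=0}^a\|\p_W^bu\|_{C^\nu}.
\]
\item If $d=0$ and $a\ge1$, then $T^{(a)}$ maps $C^{1-}$ to $C^{1-}$.
\item If $a\ge1$, then $(\Lambda^{2\alpha})^{(a)}$ maps $C^{1-}$ to $C^{(1-2\alpha)-}$.
\item Each operator with a kernel \eqref{Faa}, where $K=G$, $l\ge0$ and all $a_i\le a$, maps $L^1\cap L^\infty$ to $C^{1-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_j(x,y)$ be the kernel of the $j$th block of the operator under study, and let $F_j(x)=\int k_j(x,y)f(y)\,\dd y$. Each $k_j$ is a sum of terms \eqref{Faa} with $K=K_j$. For the commutator in (1), one of the $Y_{a_i}$ is replaced by some $\p_W^bu$, $b\le a$, and all the bounds below are linear in its $C^\nu$ norm. Fix $\nu<1$ close to $1$.

For $j=-1$, expand the differences. Then $F_{-1}$ is a sum of products of $C^\nu$ functions with convolutions $\nabla^lK_{-1}*\tilde f$, where $|\tilde f|\le C|f|$. By \eqref{Kj} these convolutions are bounded and Lipschitz. Indeed, in (1) and (4) we have $f\in L^1$, while in (2) and (3) we have $f\in L^\infty$, $l\ge1$ and $d\ge0$. So $F_{-1}\in C^\nu$.

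For $j\ge0$ put $\phi_j(x)=2^{2j}\langle2^jx\rangle^{-10}$. If $\nu$ is close enough to $1$ in terms of a given small $\eta>0$, then \eqref{Kj} gives, for $|h|\le2^{-j}$,
\begin{equation}\label{kj}
|k_j(x,y)|+(2^j|h|)^{-\nu}|k_j(x+h,y)-k_j(x,y)|\le C2^{j(d+\eta)}\phi_j(x-y).
\end{equation}
In (4) we have $d=-2\alpha\le-1$, so $\|F_j\|_{L^\infty}+2^{-j\nu}[F_j]_\nu\le C2^{j(\eta-1)}\|f\|_{L^\infty}$. Thus $\sum F_j$ converges in $C^s$ for $s<\min(\nu,1-\eta)$, and (4) follows.

In (1)--(3), $k_j$ has integral zero in each variable. This is true for $a=0$, and $\mathcal W$ preserves the property because $\div W=0$.

For (1), test $F_j$ with $g=h_i(x_0-\cdot)$. By the cancellation we may replace $g(x)$ by $g(x)-g(y)$. Hence
\[
\|\Delta_iF_j\|_{L^\infty}\le C2^{j\eta}\min(1,2^{i-j})\|f\|_{L^\infty},
\]
and the sum over $j$ is at most $C2^{i\eta}\|f\|_{L^\infty}$.

For (2), replace $f(y)$ by $f(y)-f(x)$, both in $F_j(x)$ and in $F_j(x+h)$. Then \eqref{kj} gives $\|F_j\|_{L^\infty}+2^{-j\nu}[F_j]_\nu\le C2^{j(\eta-\nu)}[f]_\nu$. So $\sum F_j$ converges in $C^s$ for $s<\nu-\eta$.

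For (3), $K_j$ is even, so $k_j$ is symmetric. Therefore
\[
\langle F_j,g\rangle=-\frac12\iint k_j(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,\dd x\,\dd y.
\]
This gives $\|\Delta_iF_j\|_{L^\infty}\le C2^{j(2\alpha+\eta-\nu)}\min(1,2^{i-j})[f]_\nu$. Since $\frac12\le\alpha<1$, we may assume $0<2\alpha+\eta-\nu<1$. Summing over $j$, we get $\sum F_j\in C^{\nu-\eta-2\alpha}$.
\end{proof}

\subsection{Product and smoothing estimates}
The last two lemmas are of a standard type. We include the short proofs.

\begin{lemma}\label{lem:prod}
Let $0<\eta<\frac12$, and let $f$ and $Y$ be smooth. Then
\begin{equation}\label{prod1}
\|\div(fY)\|_{C^{-2\eta}}\le C\|f\|_{C^{1-\eta}}\big(\|Y\|_{C^{-\eta}}+\|\div Y\|_{C^{-2\eta}}\big).
\end{equation}
If $D$ is a bounded $C^1$ domain with $\mathcal H^1(\p D\cap B_r(x))\le Lr$ for all $x$ and $r$, then
\begin{equation}\label{prod2}
\|\one_Df\|_{C^{-\eta}}\le C_{L}\|f\|_{C^{-\eta}}.
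\end{equation}
\end{lemma}

\begin{proof}
In Bony's decomposition $fY=T_fY+T_Yf+R(f,Y)$, the last two terms lie in $C^{1-2\eta}$. Also $\div T_fY=T_f\div Y+\sum_iT_{\p_if}Y_i\in C^{-2\eta}$; see \cite[Section~2.8]{BCD}. This is \eqref{prod1}.

For \eqref{prod2}, the function $g=\one_Dh_j(x_0-\cdot)$ satisfies $\|g\|_{L^1}\le C$ and $\|g\|_{BV}\le C_L2^j$. Hence $\|g\|_{B^\eta_{1,1}}\le C_L2^{j\eta}$, and duality gives $|\int fg|\le C_L2^{j\eta}\|f\|_{C^{-\eta}}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $u$ be smooth and divergence-free, and let $2<p<\infty$. Let $f\in C^1([0,T];H^N)$, for all $N$, solve $\varepsilon\DD f+\Lambda^{2\alpha}f=g$. For $0<s<s'<1$,
\[
\|f\|_{L^1_T(C^s)}\le C\big(\|f(0)\|_{C^{s'-2\alpha}}+\|g\|_{L^1_T(C^{s'-2\alpha})}+\|f\|_{L^1_T(C^{-1})}\big).
\]
The constant depends on $u$ only through $\|\nabla u\|_{L^\infty_T(L^p)}$, and does not depend on $\varepsilon\in(0,1]$.
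\end{lemma}

\begin{proof}
We first recall the frequency-localized maximum principle of~\cite{WZ}. Let $j\ge0$ and $f_j=\Delta_jf$, and suppose that $f_j(x_0)=\|f_j\|_{L^\infty}$. Take a Schwartz function $\phi$ with integral $1$ and spectrum in $B_{1/2}$. Then
\[
f_j(x_0)=\int2^{2j}\phi(2^jy)\big(f_j(x_0)-f_j(x_0-y)\big)\,\dd y\le C2^{-2\alpha j}\Lambda^{2\alpha}f_j(x_0),
\]
because the difference is nonnegative and $|\phi(y)|\le C|y|^{-2-2\alpha}$.

Next, \eqref{commker}, its cancellation and Morrey's inequality give $\|[u\cdot\nabla,\Delta_j]f\|_{L^\infty}\le C2^{j(2/p-s)}[f]_s$. Evaluating the equation for $f_j$ at a maximum point of $|f_j|$, we find for almost every $t$
\[
\varepsilon\frac{\dd}{\dd t}\|f_j\|_{L^\infty}+c2^{2\alpha j}\|f_j\|_{L^\infty}\le\|\Delta_jg\|_{L^\infty}+C2^{j(2/p-s)}\|f\|_{C^s}.
\]
Multiply by $2^{j(s-2\alpha)}$, integrate in time, and sum over $j\ge J$. The last term contributes $C2^{J(2/p-2\alpha)}\|f\|_{L^1_T(C^s)}$, which is absorbed for large $J$. The blocks $j<J$ are controlled by $C_J\|f\|_{L^1_T(C^{-1})}$.
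\end{proof}

\section{Global well-posedness}\label{sec:wp}

We derive all a priori estimates for the regularized system
\begin{equation}\label{Breg}
\DD\theta=0,\qquad\varepsilon\DD u+\Lambda^{2\alpha}u+\nabla\Pi=(\rho_\delta*\theta)e_2,\qquad\div u=0,
\end{equation}
with the data of Appendix~\ref{app:A}. Its velocity is smooth for all time. We fix $T$ and omit the index $\delta$. \emph{For solutions of \eqref{Breg}, all constants, and all assertions that a function belongs to a normed space, are meant uniformly in $\varepsilon$ and $\delta$.}

Set
\[
w=\KK\theta,\qquad v=u-w,\qquad\Gamma=\curl v=\curl u-\RR\theta,\qquad M(t)=1+\|\nabla v(t)\|_{L^\infty}.
\]
The Lebesgue norms of $\theta$ are conserved, $\nabla v=\nabla\nabla^\perp\Lambda^{-2}\Gamma$, and
\begin{gather}
\varepsilon\DD\Gamma+\Lambda^{2\alpha}\Gamma=-\varepsilon[u\cdot\nabla,\RR]\theta,\label{Gamma}\\
\p_tv+\varepsilon^{-1}\Lambda^{2\alpha}v=\KK\div(u\theta)-\PP(u\cdot\nabla u).\label{veq}
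\end{gather}

\begin{proposition}\label{prop:basic}
Fix a finite $Q\ge p$ with $Q>\frac1{1-\alpha}$. Under the assumptions of Theorem~\ref{thm:wp},
\begin{equation}\label{basic}
u\in L^\infty_T(L^\infty)\cap L^1_T(C^{1-}),\qquad \nabla u,\,\Gamma\in L^\infty_T(L^p),\qquad\nabla v\in L^1_T(C^{(1-2/p)-}),
\end{equation}
and
\begin{equation}\label{vsmall}
\|v\|_{L^1_T(L^\infty)}\le C\varepsilon^{1/(\alpha Q)}.
\end{equation}
There is $c_0\in(0,1)$ such that, for every $R>0$,
\begin{equation}\label{flowH}
|X_t^{\pm1}(y)-X_t^{\pm1}(y')|\le C_R|y-y'|^{c_0}\qquad\text{if }|y-y'|\le R,\ t\le T.
\end{equation}
If in addition $u_0\in C^\mu$ with $0<\mu<1$, then $\Gamma,\nabla v\in L^1_T(C^{\mu-})$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The $L^p$ bound.}
Put $g=|\Gamma|^{p-2}\Gamma$ and $\widetilde\Gamma=|\Gamma|^{p/2-1}\Gamma$. We have the pointwise inequality $(\Gamma(x)-\Gamma(y))(g(x)-g(y))\ge c|\widetilde\Gamma(x)-\widetilde\Gamma(y)|^2$. It gives $\int g\Lambda^{2\alpha}\Gamma\ge c\|\widetilde\Gamma\|_{\dot H^\alpha}^2$. Since $g=|\widetilde\Gamma|^{1-2/p}\widetilde\Gamma$, H\"older's inequality gives
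\[
[g]_{\alpha,p'}\le C\|\widetilde\Gamma\|_{L^2}^{1-2/p}[\widetilde\Gamma]_{\alpha,2}\le C\|\Gamma\|_{L^p}^{p/2-1}\|\widetilde\Gamma\|_{\dot H^\alpha}.
\]
By \eqref{CZ}, $\|\nabla u\|_{L^p}\le C(1+\|\Gamma\|_{L^p})$. Test \eqref{Gamma} with $g/\varepsilon$, and use Lemma~\ref{lem:comm} with exponents $(p,\infty,p')$:
\[
\frac1p\frac{\dd}{\dd t}\|\Gamma\|_{L^p}^p+\frac c\varepsilon\|\widetilde\Gamma\|_{\dot H^\alpha}^2
\le C(1+\|\Gamma\|_{L^p})\big(\|\Gamma\|_{L^p}^{p/2-1}\|\widetilde\Gamma\|_{\dot H^\alpha}+\|\Gamma\|_{L^p}^{p-1}\big).
\]
As $\varepsilon\le1$, Young's inequality yields $\frac{\dd}{\dd t}\|\Gamma\|_{L^p}^p\le C(1+\|\Gamma\|_{L^p}^p)$. Hence $\Gamma,\nabla u\in L^\infty_T(L^p)$.

\textbf{Step 2. The size of $u$ and $v$.}
The right side of \eqref{veq} has $L^p$ norm at most $C\|u\|_{L^\infty}$. Since $G_\alpha\in L^1+L^Q$, both $w(t)$ and $v(0)$ belong to $L^Q\cap L^\infty$. Duhamel's formula and Bernstein's inequality give
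\[
\|u(t)\|_{L^\infty}\le\|\Delta_{-1}v(t)\|_{L^\infty}+C\|w(t)\|_{L^\infty}+C\|\nabla u(t)\|_{L^p}\le C+C\int_0^t\|u\|_{L^\infty}\,\dd t'.
\]
So $u\in L^\infty_T(L^\infty)$. Using Duhamel's formula again, with $\|e^{-r\Lambda^{2\alpha}}\|_{L^q\to L^\infty}\le Cr^{-1/(\alpha q)}$, we get
\[
\|v(t)\|_{L^\infty}\le C\Big(\frac\varepsilon t\Big)^{\frac1{\alpha Q}}+C\int_0^t\Big(\frac\varepsilon{t-t'}\Big)^{\frac1{\alpha p}}\dd t'.
\]
This proves \eqref{vsmall}, because $\alpha Q\ge\alpha p>1$.

\textbf{Step 3. Smoothing.}
Lemma~\ref{lem:comm}, with $g=h_j(x_0-\cdot)$ and $s$ small, shows that $[u\cdot\nabla,\RR]\theta\in L^\infty_T(C^{(-2/p)-})$. Also $L^p\subset C^{-2/p}$. Lemma~\ref{lem:smooth} therefore gives $\Gamma\in L^1_T(C^{(1-2/p)-})$. The same holds for $\nabla v$, whose low frequencies are controlled in $L^p$. In particular $M\in L^1(0,T)$. By Lemma~\ref{lem:incr},
\begin{equation}\label{LL}
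|u(t,x)-u(t,x')|\le CM(t)\,|x-x'|\,\lambda(|x-x'|).
\end{equation}
This gives $u\in L^1_T(C^{1-})$ and, by integration along trajectories, \eqref{flowH}.

Finally, Lemma~\ref{lem:iter}(1) with $a=0$ now shows that $[u\cdot\nabla,\RR]\theta\in L^1_T(C^{0-})$. If $u_0\in C^\mu$, then $\Gamma(0)\in C^{\mu-1}$, and Lemma~\ref{lem:smooth} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
In Appendix~\ref{app:B} we let $\delta\to0$. This produces a solution $(u_1,\theta_1)$ in the class \eqref{class}, transported by its flow, for which \eqref{basic}--\eqref{LL} hold with $v=u_1-G_\alpha*\theta_1$. Let $M$ refer to this solution. It remains to prove uniqueness, and here constants may depend on $\varepsilon$.

Let $(u_2,\theta_2)$ be any solution in the class \eqref{class} with the same data. Put $U=u_1-u_2$, $\vartheta=\theta_1-\theta_2$, and
\[
\Phi=\nabla\Delta^{-1}\vartheta=-\nabla\Delta^{-1}\div\int_0^t(u_1\vartheta+\theta_2U)\,\dd t'.
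\]
Then $\Phi\in L^\infty_T(H^1\cap L^\infty)$ and $\p_t\Phi\in L^\infty_T(L^2)$. Since $\Phi$ is a gradient with $\div\Phi=\vartheta$,
\[
\frac12\frac{\dd}{\dd t}\|\Phi\|_{L^2}^2=\int\Phi\cdot(\nabla u_1)\Phi-\int\theta_2\,U\cdot\Phi.
\]
By \eqref{CZ} we obtain, for every $q\ge2$,
\begin{equation}\label{Phi}
\frac{\dd}{\dd t}\|\Phi\|_{L^2}^2\le CM\|\Phi\|_{L^2}^2+Cq\|\Phi\|_{L^2}^{2-2/q}+C\|U\|_{L^2}\|\Phi\|_{L^2}.
\end{equation}

Let $S=(1-\Delta_{-1})\Lambda^{-2\alpha}\PP(e_2\div\,\cdot\,)$, which is bounded on $L^q$ for $1<q<\infty$. Set
\[
Z=U-S\Phi,\qquad\mathcal E=\|Z\|_{L^2}^2+\|\Phi\|_{L^2}^2,
\]
so that $\|U\|_{L^2}^2\le C\mathcal E$. Using $\div(u_1\vartheta)=\div(u_1\cdot\nabla\Phi-\Phi\cdot\nabla u_1)$, we find
\begin{align*}
\p_tZ+\varepsilon^{-1}\Lambda^{2\alpha}Z+\PP(u_2\cdot\nabla Z)
=\PP\big\{&\varepsilon^{-1}(\Delta_{-1}\div\Phi)e_2+S(\theta_2U)-[u_1\cdot\nabla,S]\Phi\\
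&-S(\Phi\cdot\nabla u_1)-U\cdot\nabla(u_1-S\Phi)\big\}.
\end{align*}
In the class \eqref{class} we have $u_i\cdot\nabla u_i\in L^\infty_T(L^2)$. The linear theory then gives $Z\in L^2_T(H^\alpha)$ and $\p_tZ\in L^2_T(H^{-\alpha})$, so we may test with $Z$.

The transport term drops out, and the first two terms on the right contribute at most $C\mathcal E$. Let $\frac1r=\frac12-\frac1{2p}$ and $s=\frac12-\frac1p$. Then $\|Z\|_{L^r}+[Z]_{s,r}\le C\|Z\|_{H^{1/2}}$, and $\|\nabla S\Phi\|_{L^{2p}}\le C\|\vartheta\|_{L^{2p}}\le C$. By Lemma~\ref{lem:comm} and H\"older's inequality, with exponents $(2p,2,r)$, the other three terms contribute at most
\[
C(1+\|\nabla u_1\|_{L^{2p}})\,\mathcal E^{1/2}\|Z\|_{H^\alpha}.
\]
Moreover $\|\nabla u_1\|_{L^{2p}}^2\le C+C\|\nabla v\|_{L^p}\|\nabla v\|_{L^\infty}\le CM$. We absorb $\|Z\|_{\dot H^\alpha}$ by the dissipation and add \eqref{Phi}. Since $\mathcal E$ is bounded,
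\[
\mathcal E'\le CqM\mathcal E^{1-1/q},\qquad\mathcal E(0)=0,
\]
with $C$ independent of $q$. Thus $\mathcal E(t)\le(C\int_0^tM)^q$. Letting $q\to\infty$ gives $\mathcal E=0$ as long as $C\int_0^tM<1$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\section{Persistence of $C^{1,\gamma}$ boundary regularity for $0<\gamma<1$}\label{sec:C1}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main} and work with \eqref{Breg}. Put
\begin{equation}\label{mbeta}
(m,\beta)=\begin{cases}(k,\gamma),&\gamma<1,\\(k+1,0),&\gamma=1.\end{cases}
\end{equation}
After decreasing $\sigma$, we may write $\sigma=m-1+\mu$ with $\beta<\mu<1$. The profile is extended to $\R^2$, and $\bar\theta(t)=\bar\theta_0\circ X_t^{-1}$, so that $\theta=\bar\theta\one_{D(t)}$. We abbreviate $A_\ell=A_\ell[\theta(t)]$.

\subsection{The unit tangent}
Let $\tau$ be the counterclockwise unit tangent of $\p D$, and let $n=\tau^\perp$ be the outer normal. For $0<s<1$ set
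\[
N_s(D)=1+\sup_{x\ne x'\in\p D}\frac{|\tau(x)-\tau(x')|}{|x-x'|^s}.
\]
Because the distance here is Euclidean, $N_s$ also detects distant arcs that approach each other.

\begin{lemma}\label{lem:geom}
Let $D$ be a smooth bounded domain and $N=N_s(D)$. There are $c,C>0$, depending only on $s$, with the following properties.
\begin{enumerate}
\item Any $x,x'\in\p D$ with $|x-x'|\le cN^{-1/s}$ are joined by an arc of $\p D$ of length at most $2|x-x'|$.
\item There is a divergence-free field $V$ on $\R^2$ with $V=\tau$ on $\p D$, $\|V\|_{L^\infty}\le C$ and $[V]_s\le CN$. In particular $\div(V\one_D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a dilation by $N^{1/s}$ we may assume $[\tau]_s\le1$. Take coordinates with $x=0$ and $\tau(x)=e_1$. Choose $c$ so that $|\tau-e_1|\le\frac14$ on the part of $\p D$ in the square $(-2c,2c)^2$. A vertical segment of the square, run upwards, enters $D$ at each point where it meets $\p D$. So it meets $\p D$ at most once. The arc through $0$ has slope at most $\frac13$ and crosses the square from left to right. It is therefore all of $\p D$ in the square, which proves (1).

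By (1), $|n(x)\cdot(x-x')|\le C|x-x'|^{1+s}$ when $|x-x'|\le c$. For $|x-x'|>c$ this inequality is trivial. So the jet $\psi=0$, $\nabla\psi=-n$ on $\p D$ satisfies Whitney's $C^{1,s}$ conditions with a constant depending only on $s$. By \cite[Chapter~VI, Theorem~4]{Stein}, whose constant is independent of the closed set, it extends to $\R^2$ with $\|\psi\|_{C^{1,s}}\le C$. Take $V=\nabla^\perp\psi$ and undo the dilation.
\end{proof}

\begin{proposition}\label{prop:tangent}
Let $0<s<s'<1$ and $s\le\gamma$. Suppose that $\bar\theta\in L^\infty_T(C^{s'})$ and $\nabla v\in L^1_T(C^s)$. Then $N_s(D(t))\le C$ on $[0,T]$, and the maps $X_t|_{\p D_0}$ are uniformly bi-Lipschitz.
\end{proposition}

\begin{proof}
Write $N=N_s(D(t))$. For fixed $\varepsilon$ and $\delta$ this is bounded on $[0,T]$, because the flow is smooth. Let $V$ be given by Lemma~\ref{lem:geom} at time $t$.

\textbf{Step 1. Tangential derivatives of $w$.}
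We have
\begin{equation}\label{wV}
(\nabla w)V=\LL_\theta V+P,\qquad P=\KK\div(\bar\theta\,V\one_D),
\end{equation}
and $\|P\|_{C^s}\le C$ by \eqref{divfree}. Since $|V(x)-V(y)|\le C\min(1,N|x-y|^s)$,
\begin{equation}\label{absconv}
\int|\nabla G(x-y)|\,|V(x)-V(y)|\,|\theta(y)|\,\dd y\le C\log(eN).
\end{equation}
We claim that, for all $x\in\R^2$ and $\ell>0$,
\begin{equation}\label{tang}
|\LL_\theta V(x)|+|(\nabla w)V(x)|+|A_\ell(x)V(x)|\le C\log(eN).
\end{equation}
The first two terms are covered by \eqref{wV} and \eqref{absconv}. For the third, insert
\[
V(x)\theta(y)=\big(V(x)-V(y)\big)\theta(y)+\big(\bar\theta(y)-\bar\theta(x)\big)(V\one_D)(y)+\bar\theta(x)(V\one_D)(y)
\]
into the definition of $A_\ell$. The first piece is bounded by \eqref{absconv}, and the second by $C[\bar\theta]_{s'}$. For the last piece, let $\chi_\ell$ be a smooth cutoff that vanishes on $B_\ell$ and equals $1$ outside $B_{2\ell}$, with $|\nabla\chi_\ell|\le C/\ell$. As $V\one_D$ is divergence-free, $\int\nabla(\chi_\ell G)(x-y)(V\one_D)(y)\,\dd y=0$. The integral over $\{|x-y|\ge2\ell\}$ is thus the negative of the integral over $\{\ell\le|x-y|<2\ell\}$. By \eqref{Gbound} the latter is at most $C\|V\one_D\|_*\le C$. This proves \eqref{tang}.

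\textbf{Step 2. Two boundary particles.}
Let $x(t),x'(t)$ be distinct trajectories on the boundary. Put $\ell=|x-x'|$ and $J(t)=\log(eN)+\|\nabla v\|_{C^s}$. If $\ell\le cN^{-1/s}$, we integrate the bound \eqref{tang} for $(\nabla w)\tau$ along the arc of Lemma~\ref{lem:geom}. Otherwise $\lambda(\ell)\le C\log(eN)$, and we use \eqref{incr1}. In both cases
\begin{equation}\label{ldot}
|\dot\ell|\le|u(x)-u(x')|\le CJ\ell.
\end{equation}

Along a boundary trajectory, $\dot\tau=\Omega n$, where
\[
\Omega=n\cdot(\nabla u)\tau=n\cdot(\nabla v)\tau+n\cdot P+n\cdot\LL_\theta V.
\]
Thus $|\Omega|\le CJ$. By \eqref{tracefree} and \eqref{tang}, $|A_\ell(x)^Tn(x)|=|A_\ell(x)\tau(x)|\le C\log(eN)$. Hence \eqref{incr2} gives
\[
\big|n(x)\cdot\big(\LL_\theta V(x)-\LL_\theta V(x')\big)\big|\le|A_\ell(x)^Tn(x)|\,|V(x)-V(x')|+CN\ell^s\le CJN\ell^s.
\]
Each remaining term of $\Omega(x)-\Omega(x')$ contains an increment of $n$, $\tau$, $\nabla v$ or $P$, and obeys the same bound. Together with \eqref{ldot}, this gives
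\[
\frac{\dd}{\dd t}\frac{|\tau(x)-\tau(x')|}{\ell^s}\le CJN.
\]
Integrate in time and take the supremum over the pair:
\[
N(t)\le N(0)+C\int_0^t\big(\log(eN)+\|\nabla v\|_{C^s}\big)N\,\dd t'.
\]
Gronwall's lemma, applied to the logarithm of the right side, bounds $N$. Then $J\in L^1(0,T)$, and \eqref{ldot} gives the bi-Lipschitz bound.
\end{proof}

By \eqref{flowH}, $\bar\theta\in L^\infty_T(C^{c_0\mu})$. So Proposition~\ref{prop:tangent} applies with some small exponent $s=s_*>0$, which depends on $T$. We next use this weak information to improve \eqref{flowH}.

\subsection{Transport with an arbitrarily small loss}

\begin{lemma}\label{lem:frame}
For each trajectory $x(t)$ in $\R^2$ there is a $C^1$ unit vector $e(t)$ such that
\[
|\dot e(t)|+\sup_{\ell>0}|A_\ell(x(t))\,e(t)|\le CM(t),\qquad t\le T.
\]
\end{lemma}

\begin{proof}
Let $d(t)=\operatorname{dist}(x(t),\p D(t))$. Let $x_*(t)$ be a boundary trajectory with $|x(0)-x_*(0)|=d(0)$, and take $e=\tau(x_*)$. Since $N_{s_*}\le C$, we have $|\dot e|=|\Omega|\le CM$. If $d(0)=0$, the lemma follows from \eqref{tang}. Assume $d(0)>0$.

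We first show that $|A_\ell(x)|\le C\lambda(d)$ for every $\ell$. Put $d'=\min(d,1)$. If $2\ell\ge d'$, this follows from Lemma~\ref{lem:incr}. If $2\ell<d'$, we must add the integral over $\{2\ell\le|x-y|<d'\}$. There $|\theta(y)-\theta(x)|\le C|x-y|^{c_0\mu}$, and the integral of $\nabla G$ over the annulus is bounded by the divergence theorem. So the added integral is bounded.

This settles the times at which $d(t)\ge1$. If $d(t)<1$, two applications of \eqref{flowH} give $d(0)\le Cd(t)^{c_0}$ and $|x(t)-x_*(t)|\le Cd(t)^{c_0^2}$. By \eqref{tang},
\[
|A_\ell(x)e|\le|A_\ell(x)V(x)|+|A_\ell(x)|\,|V(x)-V(x_*)|\le C+C\lambda(d)\,d^{c_0^2s_*}\le C.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:loss}
\leavevmode
\begin{enumerate}
\item Estimate \eqref{flowH} holds with every exponent less than $1$. Hence, for $0<s<1$ and $\phi_0\in C^s$, we have $\phi_0\circ X_t^{-1}\in L^\infty_T(C^{s-})$.
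\item Let $Y$ be a smooth compactly supported field with
\[
\DD Y=\LL_\theta Y+(\nabla v)Y+F.
\]
If $Y(0)\in C^{1-}$ and $\nabla v,F\in L^1_T(C^{1-})$, then $Y\in L^\infty_T(C^{1-})$ and $\DD Y\in L^1_T(C^{1-})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x(t),x'(t)$ be distinct trajectories whose distance $\ell(t)$ is at most $1$ at some time. Since $u$ is bounded, $\ell\le C$ on $[0,T]$. Let $A(t)=A_{\ell(t)}(x(t))$, and let $e(t)$ be given by Lemma~\ref{lem:frame}. For $0<\eta<1$ define
\[
|\zeta|_t=\eta|\zeta\cdot e(t)|+|\zeta\cdot e(t)^\perp|,\qquad\text{so that}\qquad\eta|\zeta|\le|\zeta|_t\le2|\zeta|.
\]
By Lemma~\ref{lem:frame} and \eqref{tracefree}, three entries of $A$ in the basis $(e,e^\perp)$ are $O(M)$. The fourth, $e\cdot Ae^\perp$, is at most $C_0\lambda(\ell)$ in absolute value, with $C_0$ independent of $\eta$. It feeds $\zeta\cdot e^\perp$ into $\zeta\cdot e$, which carries the weight $\eta$. Therefore
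\begin{equation}\label{ODE}
\dot\zeta=A\zeta+f\quad\Longrightarrow\quad\Big|\frac{\dd}{\dd t}|\zeta|_t\Big|\le\big(C_0\eta\lambda(\ell)+C_\eta M\big)|\zeta|_t+2|f|.
\end{equation}

(1) By \eqref{incr1}, the vector $\zeta=x-x'$ satisfies \eqref{ODE} with $|f|\le CM\ell$. Put $L(t)=\log(R_0/|x-x'|_t)$, where the constant $R_0$ is so large that $L\ge\lambda(\ell)$. Then
\begin{equation}\label{Ldot}
|\dot L|\le C_0\eta L+C_\eta M.
\end{equation}
It follows that $L(t_2)\ge e^{-C_0\eta T}L(t_1)-C_\eta$ for all $t_1,t_2\in[0,T]$. In other words, $\ell(t_2)\le C_\eta\ell(t_1)^{\exp(-C_0\eta T)}$. Since $\eta$ is arbitrary, (1) follows.

(2) Fix $s_0\in(\frac12,1)$. Take $\eta$ so small that $s(t)=s_0-2C_0\eta t\ge\frac12$ on $[0,T]$, and put
\[
\mathcal N(t)=\|Y(t)\|_{L^\infty}+[Y(t)]_{s(t)},\qquad I(t)=(1+\|\nabla v(t)\|_{C^{s_0}})\,\mathcal N(t)+\|F(t)\|_{C^{s_0}}.
\]
By \eqref{incr2}, the vector $\zeta=Y(t,x)-Y(t,x')$ satisfies \eqref{ODE} with $|f|\le CI\ell^{s(t)}$. Differentiate $e^{sL}|\zeta|_t$ using \eqref{ODE} and \eqref{Ldot}. The terms proportional to $L$ have total coefficient at most $C_0\eta+sC_0\eta+\dot s\le0$. Since $e^{sL}$ is comparable to $\ell^{-s}$, we obtain
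\[
\frac{\dd}{\dd t}\big(e^{sL}|\zeta|_t\big)\le C_\eta Me^{sL}|\zeta|_t+2e^{sL}|f|\le C_\eta I.
\]
Also $|\DD Y|\le CI$. This controls $\|Y\|_{L^\infty}$, and with it the increments over distances greater than $1$. Hence $\mathcal N(t)\le C_\eta\mathcal N(0)+C_\eta\int_0^tI$, and Gronwall's lemma bounds $\mathcal N$. As $s(T)$ can be taken arbitrarily close to $1$, $Y\in L^\infty_T(C^{1-})$. The bound for $\DD Y$ follows from the equation and Lemma~\ref{lem:incr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m=1$]
Here $k=1$ and $\gamma<\mu<1$. Proposition~\ref{prop:loss}(1) gives $\bar\theta\in L^\infty_T(C^{\mu-})$, and Proposition~\ref{prop:basic} gives $\nabla v\in L^1_T(C^{\mu-})$. So Proposition~\ref{prop:tangent} applies with $s=\gamma$. The bi-Lipschitz bound controls the length and the arc-chord constant of $\p D(t)$, and $N_\gamma$ controls its tangent. Thus $\|\p D(t)\|_{1,\gamma}\le C$. Appendix~\ref{app:B} removes the regularization.
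\end{proof}

\section{Persistence of higher regularity and of the Lipschitz endpoints}\label{sec:high}

Let $m\ge2$ in \eqref{mbeta}. Let $\varphi_0$ be the level-set function of Appendix~\ref{app:A}. It is bounded in $C^{k,\gamma}$, and hence in $W^{m,\infty}$. Put
\[
\varphi=\varphi_0\circ X_t^{-1},\qquad W=\nabla^\perp\varphi,\qquad Y_a=\p_W^ax,\qquad z(t,\xi)=X_t(z_0(\xi)),
\]
where $z_0:\mathbb S^1\to\p D_0$ satisfies $z_0'=W_0\circ z_0$. As usual, $\DD W=(\nabla u)W$ and $[\DD,\p_W]=0$. Consequently
\begin{equation}\label{Ya}
\DD Y_a=\p_W^au,\qquad\p_\xi^az=Y_a\circ z.
\end{equation}
By Proposition~\ref{prop:tangent} with $s=s_*$, the maps $z(t,\cdot)$ are uniformly bi-Lipschitz.

Since $W$ is tangent to the boundary, $\p_W^b\theta=\one_D\,\p_W^b\bar\theta$. Moreover $\p_W^b\bar\theta=(\p_{W_0}^b\bar\theta_0)\circ X_t^{-1}$. By Proposition~\ref{prop:loss}(1),
\begin{equation}\label{thetab}
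\p_W^b\theta\in L^\infty_T(L^1\cap L^\infty)\quad(b\le m-1),\qquad\bar\theta\in L^\infty_T(C^{1-}),\qquad\p_W^{m-1}\bar\theta\in L^\infty_T(C^{\mu-}).
\end{equation}

\subsection{Striated estimates below the highest order}
Define $F_a$ by
\begin{equation}\label{Yeq}
\DD Y_a=\LL_\theta Y_a+(\nabla v)Y_a+F_a.
\end{equation}

\begin{proposition}\label{prop:striated}
We have $Y_a\in L^\infty_T(C^{1-})$ for $1\le a\le m-1$, and $F_m\in L^1_T(C^{\mu-})$.
\end{proposition}

\begin{proof}
For $0\le a\le m-1$, consider the statement
\begin{equation}\tag{H$_a$}
\begin{gathered}
Y_b\in L^\infty_T(C^{1-})\quad(1\le b\le a),\qquad\p_W^bu\in L^1_T(C^{1-})\quad(0\le b\le a),\\
\p_W^b\Gamma,\ \p_W^b\nabla v\in L^1_T(C^{1-})\quad(0\le b<a).
\end{gathered}
\end{equation}
Statement (H$_0$) is part of \eqref{basic}. Assume (H$_a$). Put $\mu_a=1$ if $a\le m-2$, and $\mu_{m-1}=\mu$.

\textbf{Step 1. The functions $\p_W^a\Gamma$ and $\p_W^a\nabla v$ lie in $L^1_T(C^{\mu_a-})$.}
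For $a=0$ this is Proposition~\ref{prop:basic}, since $u_0$ is Lipschitz. Let $a\ge1$. By \eqref{Gamma} and \eqref{Leibniz},
\[
(\varepsilon\DD+\Lambda^{2\alpha})\p_W^a\Gamma=-\sum_{b<a}\binom ab(\Lambda^{2\alpha})^{(a-b)}\p_W^b\Gamma-\varepsilon\sum_{b\le a}\binom ab[u\cdot\nabla,\RR]^{(a-b)}\p_W^b\theta.
\]
By (H$_a$), \eqref{thetab} and Lemma~\ref{lem:iter}(1),(3), the right side belongs to $L^1_T(C^{(1-2\alpha)-})$.

Consider the initial value. We have $\p_{W_0}^a\RR\theta_0\in C^{0-}$ by \eqref{Leibniz} and Lemma~\ref{lem:iter}(1). The function $\p_{W_0}^a\curl u_0$ is in $C^\mu$ if $a\le m-2$, and it is the divergence of a $C^\mu$ field if $a=m-1$. So $\p_W^a\Gamma(0)\in C^{(\mu_a-1)-}$.

Finally, $\p_W^a\Gamma=\div(W\p_W^{a-1}\Gamma)\in L^1_T(C^{-1})$. Lemma~\ref{lem:smooth} now gives $\p_W^a\Gamma\in L^1_T(C^{\mu_a-})$.

For $\p_W^a\nabla v$, apply \eqref{Leibniz} to the multiplier $S=\nabla\nabla^\perp\Lambda^{-2}$. The terms with $b<a$ are handled by Lemma~\ref{lem:iter}(2). For $S\p_W^a\Gamma$ we use that $S$ maps $C^s\cap L^p$ to $C^s$. The $L^p$ norm is controlled because $u$ is bounded, so that the support of $W$ stays in a fixed ball.

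\textbf{Step 2. The remainder $F_{a+1}$ lies in $L^1_T(C^{\mu_a-})$.}
By \eqref{Ya}, $\DD Y_{a+1}=\p_W^{a+1}v+\p_W^{a+1}w$. First,
\[
\p_W^{a+1}v-(\nabla v)Y_{a+1}=\sum_{b=1}^a\binom ab(\p_W^b\nabla v)Y_{a+1-b}\in L^1_T(C^{\mu_a-}).
\]
Next, expand $\p_W^{a+1}\KK\theta$ by \eqref{Leibniz} and \eqref{Faa}. Two of the terms are $\LL_\theta Y_{a+1}$ and $\KK\p_W^{a+1}\theta$. All the others involve only $Y_1,\dots,Y_a$ and $\p_W^b\theta$ with $b\le a$. They belong to $L^\infty_T(C^{1-})$ by Lemma~\ref{lem:iter}(4). The same is true of $\KK\p_W^{a+1}\theta$ if $a\le m-2$. If $a=m-1$, then \eqref{divfree} and \eqref{thetab} give
\[
\KK\p_W^m\theta=\KK\div\big((\p_W^{m-1}\bar\theta)\,W\one_D\big)\in L^\infty_T(C^{\mu-}).
\]

\textbf{Step 3. Induction.}
If $a\le m-2$, then $\mu_a=1$ and $Y_{a+1}(0)\in W^{1,\infty}$. Proposition~\ref{prop:loss}(2), together with \eqref{Ya} and Step~1, gives (H$_{a+1}$). Thus (H$_{m-1}$) holds, and Step~2 with $a=m-1$ gives the bound for $F_m$.
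\end{proof}

\subsection{The normal component at the highest order}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m\ge2$]
Set
\[
H(t,\xi)=(W^\perp\cdot Y_m)(t,z(t,\xi))=(\p_\xi z)^\perp\cdot\p_\xi^mz.
\]

\textbf{Step 1. The equation for $H$.}
By \eqref{tracefree}, $\DD W^\perp=-(\nabla u)^TW^\perp$. Also $\LL_\theta Y-(\nabla w)Y=-\KK\div(\theta Y)$ for every field $Y$. So \eqref{Yeq} gives
\[
\DD(W^\perp\cdot Y_m)=W^\perp\cdot\big(\DD Y_m-(\nabla u)Y_m\big)=W^\perp\cdot\big(F_m-\KK\div(\theta Y_m)\big).
\]
The unbounded matrix $\nabla w$ has disappeared. Moreover
\[
\div(\theta Y_m)=\one_D\div(\bar\theta Y_m)-\bar\theta\,(Y_m\cdot n)\,\mathcal H^1|_{\p D},
\]
and $(Y_m\cdot n)\,\dd\mathcal H^1=H\,\dd\xi$ on the boundary. With the operator $\mathcal B$ of Lemma~\ref{lem:layer}, we obtain
\begin{equation}\label{Heq}
\p_tH=\mathcal B\big((\bar\theta_0\circ z_0)H\big)+(\p_\xi z)^\perp\cdot\Big(F_m-\KK\big(\one_D\div(\bar\theta Y_m)\big)\Big)\circ z.
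\end{equation}

\textbf{Step 2. The interior term is of lower order.}
By Proposition~\ref{prop:striated}, each component $Y_m^i=\div(Y_{m-1}^iW)$ lies in $L^\infty_T(C^{0-})$. We claim that $\div Y_m$ lies in the same space.

Let $\{f,g\}=\div(f\nabla^\perp g)$ be the Poisson bracket. The operator $\p_W=\{\cdot,\varphi\}$ is a derivation of this bracket. Applying $\p_W^m$ to $\{x_1,x_2\}=1$ gives
\[
\div Y_m=-\sum_{a=1}^{m-1}\binom ma\{Y_a^1,Y_{m-a}^2\}.
\]
The claim now follows from \eqref{prod1}, applied to the divergence-free fields $\nabla^\perp Y^2_{m-a}$.

A second application of \eqref{prod1}, with \eqref{thetab}, gives $\div(\bar\theta Y_m)\in L^\infty_T(C^{0-})$. Since $z$ is bi-Lipschitz, \eqref{prod2} gives $\one_D\div(\bar\theta Y_m)\in L^\infty_T(C^{0-})$. This function is supported in a fixed ball, so the block $\KK\Delta_{-1}$ is controlled by \eqref{Kj}. The other blocks of $\KK$ gain at least one derivative. Hence
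\[
\KK\big(\one_D\div(\bar\theta Y_m)\big)\in L^\infty_T(C^{1-}).
\]

\textbf{Step 3. Conclusion.}
We read $C^\beta$ as $L^\infty$ when $\beta=0$. By Proposition~\ref{prop:striated}, $\p_\xi^az\in L^\infty_T(C^{1-})$ for $1\le a\le m-1$. Since $\beta<\mu$, the last term of \eqref{Heq} is in $L^1_T(C^\beta(\mathbb S^1))$. By Lemma~\ref{lem:layer}, the first term has $C^\beta$ norm at most $C\|H\|_{C^\beta}$. Finally $H(0)\in C^\beta$, because $Y_m(0)$ is a polynomial in the derivatives of $\varphi_0$ of order at most $m$. Gronwall's lemma gives
\[
H\in L^\infty_T(C^\beta(\mathbb S^1)).
\]

Let $\p_{\mathsf s}=|\p_\xi z|^{-1}\p_\xi$ be the arclength derivative, and let $\varkappa=-|\p_\xi z|^{-3}(\p_\xi z)^\perp\cdot\p_\xi^2z$ be the curvature. By induction on the number of derivatives,
\[
\p_{\mathsf s}^{m-2}\varkappa=-|\p_\xi z|^{-m-1}H+\Psi_m(\p_\xi z,\dots,\p_\xi^{m-1}z),
\]
where $\Psi_m$ is smooth on $\{\p_\xi z\ne0\}$. So $\p_{\mathsf s}^{m-2}\varkappa$ is bounded in $C^\beta$, and the lower derivatives of $\varkappa$ are bounded as well. Together with the bi-Lipschitz bound and \eqref{mbeta}, this gives $\|\p D(t)\|_{k,\gamma}\le C$. Appendix~\ref{app:B} removes the regularization.
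\end{proof}

\section{Infinite Prandtl number limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We compare flows, as in the Lagrangian proof of Yudovich's theorem~\cite{MP}. Note that \eqref{Gbound} and \eqref{incr1} also hold for $G_\alpha$ itself.

\textbf{Step 1. Stability.}
For $i=1,2$, let $X^i$ be the measure-preserving flow of a bounded field $u^i=G_\alpha*\theta^i+v^i$, where $\theta^i=\theta_0\circ(X^i)^{-1}$. Put $d(t)=\|X^1_t-X^2_t\|_{L^\infty}$. Then
\begin{equation}\label{wdiff}
|G_\alpha*(\theta^1-\theta^2)(x)|\le\int\big|G_\alpha(x-X^1_t(y))-G_\alpha(x-X^2_t(y))\big|\,|\theta_0(y)|\,\dd y\le Cd\,\lambda(d).
\end{equation}
Indeed, where $|x-X_t^1(y)|<2d$ we also have $|x-X_t^2(y)|<3d$, and each of the two terms contributes at most $Cd$. Elsewhere we use the mean value theorem and \eqref{Gbound}.

Since $G_\alpha*\theta^1$ is log-Lipschitz, it follows that
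\[
d(t)\le\kappa+C\int_0^td\,\lambda(d)\,\dd t',\qquad\kappa:=\|v^1\|_{L^1_T(L^\infty)}+\|v^2\|_{L^1_T(L^\infty)}.
\]
For bounded $\kappa$, Osgood's lemma gives
\begin{equation}\label{stab}
\sup_{t\le T}d(t)\le C\kappa^{\exp(-CT)}.
\end{equation}

\textbf{Step 2. The limit.}
By \eqref{vsmall} and \eqref{stab}, $X^\varepsilon$ converges uniformly, at a rate $\varepsilon^c$, to some map $X$. By \eqref{flowH} the inverses converge uniformly too. So each $X_t$ is a measure-preserving homeomorphism. Put $\theta=\theta_0\circ X_t^{-1}$ and $u=G_\alpha*\theta$. After decreasing $c$, \eqref{vsmall} and \eqref{wdiff} give $\|u^\varepsilon-u\|_{L^1_T(L^\infty)}\le C\varepsilon^c$. Hence $X$ is the flow of $u$, and $(u,\theta)$ solves \eqref{ST}. The convergence of $\theta^\varepsilon$ in $C([0,T];L^r)$ follows by approximating $\theta_0$ in $L^r$ with continuous compactly supported functions.

For any weak solution of \eqref{ST} in the stated class, the velocity is bounded, divergence-free and log-Lipschitz, with gradient in $L^\infty_T(L^2)$. Bounded solutions of the linear transport equation with such a field are unique~\cite{DL}. So the temperature is carried by the flow, and \eqref{stab} with $\kappa=0$ gives uniqueness. This proves (1).

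\textbf{Step 3. The boundary.}
The limit does not depend on $u_0^\varepsilon$. For the first assertion of (2) we may therefore take $u_0^\varepsilon=0$. In either assertion, Theorem~\ref{thm:main} bounds $\|\p D^\varepsilon(t)\|_{k,\gamma}$ uniformly. By (1), $\p D^\varepsilon(t)\to\p D(t)$ in the Hausdorff distance. Lemma~\ref{lem:curves} completes the proof.
\end{proof}

\appendix

\section{The regularized problem}\label{app:A}

The initial velocity in \eqref{Breg} is $\rho_\delta*u_0$. It lies in every $H^N$, and its norms in $L^2$, $W^{1,p}$ and $C^\sigma$ do not exceed those of $u_0$. For Theorem~\ref{thm:wp} we leave $\theta_0$ unchanged.

For Theorem~\ref{thm:main}, extend $\bar\theta_0$ to a function in $C^\sigma(\R^2)$. Choose $\varphi_0\in C^{k,\gamma}(\R^2)$ that is positive in $D_0$, negative outside $\overline{D_0}$ and constant near infinity, with $\nabla\varphi_0\ne0$ on $\p D_0$. Set
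\[
\varphi_{0,\delta}=\rho_\delta*\varphi_0,\qquad D_{0,\delta}=\{\varphi_{0,\delta}>0\},\qquad\theta_{0,\delta}=(\rho_\delta*\bar\theta_0)\one_{D_{0,\delta}}.
\]
The functions $\varphi_{0,\delta}$ are bounded in $C^{k,\gamma}$ and converge in $C^1$. By the implicit function theorem, for small $\delta$ the sets $\p D_{0,\delta}$ are smooth simple closed curves converging to $\p D_0$ in $C^1$, and $|\nabla\varphi_{0,\delta}|\ge c$ on them. In particular $\theta_{0,\delta}\to\theta_0$ in $L^1$, and $N_s(D_{0,\delta})\le C$ for $s\le\gamma$.

The period of $\nabla^\perp\varphi_{0,\delta}$ on $\p D_{0,\delta}$ is bounded above and below. Multiplying $\varphi_{0,\delta}$ by this period, we make it equal to $1$. The resulting integral curves $z_{0,\delta}:\mathbb S^1\to\p D_{0,\delta}$ are counterclockwise and uniformly bi-Lipschitz.

For fixed $\varepsilon$ and $\delta$, system \eqref{Breg} has a global solution with $u\in C^1([0,T];H^N)$ for all $N$ and $T$. Indeed, for a smooth initial temperature, local solvability in $H^N$ is classical. The force satisfies $\|\rho_\delta*\theta\|_{H^N}\le C_{N,\delta}\|\theta(0)\|_{L^2}$. So the maximum principle bounds the vorticity, and the Beale-Kato-Majda argument bounds $u$ in every $H^N$ on $[0,T]$. These bounds depend on the temperature only through its $L^2$ norm. A bounded integrable temperature is then reached by approximation, with the limiting argument of Appendix~\ref{app:B}.

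\section{Removal of the regularization}\label{app:B}

Fix $\varepsilon$. The energy inequality gives $\|u_\delta(t)\|_{L^2}\le\|u_0\|_{L^2}+Ct/\varepsilon$. With Proposition~\ref{prop:basic}, this bounds $u_\delta$ in $L^\infty_T(L^2\cap W^{1,p})$. The equation bounds $\p_tu_\delta$ in $L^\infty_T(H^{-2})$. Along a subsequence, $u_\delta\to u$ locally uniformly on $[0,T]\times\R^2$. By \eqref{flowH} and the bound on $u_\delta$, we may also assume that $X_{\delta,t}^{\pm1}\to X_t^{\pm1}$ locally uniformly. Then $X_t$ is a measure-preserving flow of $u$.

For every bounded continuous $\phi$ and every $t$,
\[
\int\theta_\delta(t)\,\phi=\int\theta_{0,\delta}\,\phi\circ X_{\delta,t}\longrightarrow\int\theta_0\,\phi\circ X_t.
\]
So $\theta_\delta(t)$ converges weakly to $\theta(t)=\theta_0\circ X_t^{-1}$, and $(u,\theta)$ solves \eqref{B}. Also $v_\delta(t)\to u(t)-G_\alpha*\theta(t)$ in the sense of distributions, for every $t$. Lower semicontinuity and Fatou's lemma carry \eqref{basic}--\eqref{flowH} to the limit. Hence \eqref{LL} holds for $u$, and its flow is unique. By the uniqueness proved in Section~\ref{sec:wp}, the limit depends neither on the subsequence, nor on $T$, nor on which approximation of $\theta_0$ was used.

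In the patch case, $\p D_\delta(t)=X_{\delta,t}(\p D_{0,\delta})$ converges to $\p D(t)$ in the Hausdorff distance. The bounds of Sections~\ref{sec:C1} and~\ref{sec:high} pass to the limit by the following lemma.

\begin{lemma}\label{lem:curves}
Suppose that simple closed curves $\p D_j$ satisfy $\|\p D_j\|_{k,\gamma}\le C$ and converge to $\p D$ in the Hausdorff distance. Then $\|\p D\|_{k,\gamma}\le C$. Their counterclockwise constant-speed parametrizations, started at a convergent sequence of points, converge in $C^{k,\gamma'}$ for every $\gamma'<\gamma$.
\end{lemma}

\begin{proof}
By the Arzel\`a-Ascoli theorem, the parametrizations are precompact in $C^{k,\gamma'}$. Every limit has constant speed, has image $\p D$, and satisfies the same H\"older and arc-chord bounds. It is therefore the counterclockwise constant-speed parametrization of $\p D$ with the limiting starting point.
\end{proof}

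\end{document}
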